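# Rejuvenation and multiple memory without a growing length: the example of the Edwards–Anderson model

Claude

*Autonomous unpublished manuscript*

*ABSTRACT. A spin glass cooled with several stops shows, on reheating, one magnetization dip for each stop. This is usually attributed to a hierarchy of growing lengths or to temperature chaos. We derive it from the single-spin dynamics of the nearest-neighbour Edwards–Anderson model, in infinite volume and in any dimension, for independent couplings with an exponential tail. The derivation holds in the paramagnetic phase, where the correlation length stays bounded at all times. We obtain the exact long-time form of the memory signal, which comes from rare pairs of strong bonds. At weak coupling it consists of an explicit "selective" dip, of relative width 1/ln t for a time scale t, and of a smaller "cumulative" step. Any prescribed number of dips can be stored.*

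## 1. Aging in a short-range spin glass

The magnetic response of a spin glass depends on its thermal history. In the zero-field-cooled (ZFC) procedure, the sample is cooled without a field, a field is applied, and the magnetization is recorded on reheating. A stop during cooling leaves a dip near its own temperature (memory). The effect of a second, colder stop does not depend on the first one (rejuvenation).

Dupuis *et al* (2002) presented such measurements and proposed to read them as a combination of temperature-selective and cumulative processes. Following Bouchaud *et al* (2002), they argued that the thermal variation of Boltzmann weights can restart aging, and that independent memories require a hierarchy of lengths.

Related effects have been obtained in mean-field theory (Cugliandolo and Kurchan, 1999), in hierarchical and random-potential models (Sasaki and Nemoto, 2000; Sasaki and Martin, 2003; Sales *et al*, 2003), with specially arranged couplings (Miyashita and Vincent, 2001), and for spin waves (Berthier and Holdsworth, 2002). For the Edwards–Anderson model, the evidence known to us is numerical (Berthier and Bouchaud, 2002; Baity-Jesi *et al*, 2023). The largest simulations associate rejuvenation with temperature chaos and with several length scales (see Dahlberg *et al*, 2024). Krzakala and Ricci-Tersenghi (2006) stressed that the true response must be examined at long times, since apparent rejuvenation can be a transient. We compute this long-time response below.

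The spins $\sigma_i=\pm1$ occupy $\mathbb Z^d$, $d\ge1$, with energy
$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i .$$
Each spin flips at the heat-bath rate $1/(1+e^{\Delta\mathcal H/T})$. The couplings are independent, with fair random signs. The *barrier* $b=2|J|$ of a bond equals $2\kappa$ with probability $1-p$, and is exponentially distributed with mean $\Theta$ with probability $p>0$. Disorder averages are written $\mathbb E$.

All temperatures are at least $T_-\ge\kappa$, and we assume
$$q:=\mathbb E\,(1-e^{-b/T_-})\le q_0. \tag{1}$$
The constant $q_0\in(0,1/4d)$ depends only on $d$ and on an upper bound for $\Theta/T_-$. Condition (1) holds for any $\Theta$ if $\kappa$ and $p$ are small. It also holds for $p=1$ at high temperature.

## 2. Effect of stops during cooling: selective and cumulative aging

Fix $T_-<T_*<T_+$. Let $t$ be a large time scale, and put
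$$\lambda=\ln t,\qquad x=T_*/\Theta .$$
The spins start independent and random, and undergo an arbitrary zero-field history, of any duration. The sample is then cooled from $T_+$ to $T_-$, with $\ln T$ decreasing at the rate $1/(t\lambda)$. A fixed field $h$ is applied, and the sample is reheated at the same rate. The cooling may include finitely many stops of duration $O(t)$ at fixed temperatures other than $T_*$. This is the reference experiment.

The second experiment has $n$ additional stops, of durations $w_kt$, at the temperatures $T_*e^{y_k/\lambda}$. Here $y_1<\dots<y_n$ and $w_k>0$ are fixed. We call $\Delta M(T)$ the magnetization per spin $\mathbb E\langle\sigma_0\rangle$ on reheating, minus its reference value. The additional stops enter through the function
$$F(g)=\int_{y_1}^\infty dy\;e^{-ge^y}\Big[1-\exp\Big(-g\sum_{k:\,y_k<y}w_ke^{y_k}\Big)\Big]. \tag{2}$$
For one stop at $T_*$, this is $F_w(g)=(1-e^{-wg})E_1(g)$, with $E_1$ the exponential integral.

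The other ingredients are equilibrium quantities. Take two bonds $e=ij$ and $e'$ with no common site, and constrain both to be satisfied. We call them *dimers*, and write $s,s'$ for the spin at one chosen end of each. With $\varphi_i$ the field on $i$ from $h$ and from all bonds except $e$, define the conditional Gibbs averages
$$r_1(s,s')=\tfrac12\big\langle e^{-2\sigma_i\varphi_i/T}+e^{-2\sigma_j\varphi_j/T}\big\rangle_{s,s'},\qquad M_0(s,s')=\langle\sigma_0\rangle_{s,s'} . \tag{3}$$
Define $r_2$ in the same way for $e'$. In zero field, put
$$m=\langle ss'\rangle,\qquad \dot m=T\,dm/dT,\qquad a_l=r_l(+,+)+r_l(+,-).$$
None of these depends on $b_e$ or $b_{e'}$. For $u_1,u_2>0$, let $g=a_1u_1+a_2u_2$, and let $Q$ be the four-state generator that flips $s$ at rate $u_1r_1$ and $s'$ at rate $u_2r_2$. Finally, write $[f]=\frac14\sum_{s,s'}ss'f(s,s')$.

**Theorem 1.** *Assume (1). As $t\to\infty$, uniformly for $T$ in compact subsets of $(T_-,T_+]$,*
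$$\Delta M(T)=\frac{p^2\,t^{-2x}}{\ln t}\,\big[D(z,T)+o(1)\big],\qquad z=(T/T_*)^{\ln t}, \tag{4}$$
*where*
$$D(z,T)=-\sum_{\{e,e'\}}\mathbb E\iint_0^\infty du_1du_2\;x^2(u_1u_2)^{x-1}\;\dot m\,F(g)\,\big[e^{zQ}M_0\big]. \tag{5}$$
*Here $\dot m$ and $g$ are evaluated at temperature $T_*$ in zero field, $Q$ at $(T_*,h)$, and $M_0$ at $(T,h)$. The expression converges absolutely, and $D\to0$ as $z\to\infty$.*

At weak coupling, $D$ can be evaluated. Put
$$\Phi(z)=\iint_0^\infty v_1^{x}v_2^{x-2}F(v_1+v_2)\,e^{-zv_1}(1-e^{-zv_2})\,dv_1dv_2,$$
$$\Psi=\iint_0^\infty (v_1v_2)^{x-1}F(v_1+v_2)\,dv_1dv_2 .$$
Then $\Psi>0$, and $\Phi(z)>0$ for $z>0$.

**Theorem 2.** *Fix $Z<\infty$ and take $\kappa,h$ small. As $p\to0$, $D$ converges uniformly for $z\le Z$ to a function $D_0$ satisfying*
$$D_0(z,T_*)=-4^{1-x}x^2\,\frac{h\kappa^2}{T_*^3}\,\big[N_3\,\Phi(z)+O(\kappa^2+h^2)\big], \tag{6}$$
$$D_0(0,T)=-4^{1-x}x^2\,\frac{h\kappa^4}{T_*^2T^3}\,\big[N_4\,\Psi+O(\kappa^2+h^2)\big], \tag{7}$$
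*with $N_3=d(2d-1)^2$ and $N_4=d(2d-1)^3-2d(d-1)$.*

*Suppose moreover that $T_*<\Theta$. Given $n$ and the $w_k$, choose the $y_k$ far enough apart, then $\kappa,h>0$ small, then $p>0$ small. For all large $t$, the curve $\Delta M(T)$ has $n$ separate dips, one at each stop.*

These results have four consequences.

- **Memory.** A stop at $T_*$ leaves the dip (6), of width of order $T_*/\ln t$. Cooling to $T_-$, with or without colder stops, does not alter it. Further heating erases it.
- **Rejuvenation.** The function $D$ does not depend on the history at higher temperatures, however long. A stop at a fixed $T_1>T_*$ leaves its own trace, of order $t^{-2T_1/\Theta}/\ln t$, which is negligible against (4). The curves with one and with two stops therefore coincide near the colder stop, as observed by Dupuis *et al* (2002).
- **Cumulative part.** At every fixed $T<T_*$ there remains the step (7). It is smaller than the dip by a factor of order $\kappa^2/T_*^2$.
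- **Crossover.** By (2), stops much closer than $T_*/\ln t$ simply add their durations. Stops much farther apart act independently.

## 3. From the infinite lattice to two dimers

We show that the signal comes only from places with two disjoint bonds whose barriers are close to $T_*\lambda$. Distances are in the sup norm, and $c,C$ are positive constants independent of $t$. The *gap* is the smallest nonzero relaxation rate. The *even gap* is the same quantity for functions invariant under reversal of all spins.

We use an auxiliary percolation $P_J$, in which bonds are independently open with probability $1-e^{-b/T_-}$. Averaged over the couplings, it has density $q$ and is subcritical. It dominates the Fortuin–Kasteleyn (FK) bonds at all $T\ge T_-$ (Newman, 1997). Indeed, given the spins, an FK bond is open with probability $1-e^{-b/T}$ if it is satisfied, and is closed otherwise. This gives the following property, in arbitrary fields.

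**(P)** *Changing the spins fixed on a set $A$ changes the Gibbs law on a set $A'$ by at most $P_J(A\leftrightarrow A')$ in total variation.*

To see this, explore the $P_J$-cluster of $A$, sampling the FK bonds of both systems with the same uniform variables. The bonds bounding the cluster are closed in both systems, so the conditional spin laws outside it agree.

The first lemma adapts the multiscale method of Klein (1994) and Gielis and Maes (1996).

**Lemma 1.** *For any history with $T\ge T_-$, the infinite system and the cube of radius $R$ can be coupled so that, at any given time, $\sigma_0$ differs with disorder-averaged probability at most $C\exp(-R^c)$.*

*Proof.* Put $\theta_i=\exp(-\sum_{f\ni i}b_f/T_-)$. The probability that an update gives $\sigma_i=+1$ varies with the neighbours by at most $\tanh(\sum_{f\ni i}b_f/2T)\le1-\theta_i$. Updates can thus be split into *resets*, of rate $\theta_i$, which ignore the neighbours, and *links*, of rate $1-\theta_i$. A path runs backwards in time, stops at resets, and may jump to a neighbour at links. It suffices to bound the probability that a path from the origin reaches distance $R$.

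Let $L_{k+1}=L_k^{4d+6}$ and $S_k=\exp\sqrt{L_k}$. A $k$-block is a cube of radius $L_k$ times a time interval of length $S_k$. It *fails* if a path starting in it reaches distance $2L_k$ from its centre, or survives a time $S_k$ beyond it. A site is $k$-*bad* if, given the couplings, a block centred there fails with probability above $\epsilon$.

Tile space-time with $k$-blocks. A path that travels $N$ blocks, in columns whose centres are not bad, produces a chain of at least $N-3$ failing blocks. A fixed fraction of these are independent, and there are at most $3^{(d+1)N}$ chains. For a small $\epsilon=\epsilon(d)$, the probability of such a path from a given block is therefore at most
$$Ce^{-N}. \tag{8}$$

We prove by induction that a site is $k$-bad with probability at most $L_{k+1}^{-2d}$. For $k=0$, failure requires either a link or a site not updated during a time $S_0$. Its averaged probability is at most $C(L_0)q+(3L_0)^de^{-S_0}$. By Markov's inequality, it suffices to choose $L_0$ large and then $q_0$ small.

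Now write $\ell=L_k$ and $L=L_{k+1}$. Outside an event of probability $Ce^{-c\ell}$, the cube of radius $3L$ has two properties:

- all its barriers are at most $\ell T_-$;
- all its $k$-bad sites lie within $5\ell$ of at most $\ell$ points.

For the second, note that sites more than $5\ell$ apart are bad independently. The probability of finding $\ell$ such bad sites is at most $((7L)^dL^{-2d})^\ell$. Fix couplings with both properties.

A path from radius $L$ to radius $2L$ crosses a shell of width $L/2\ell$ that contains no bad column. By (8), this has probability at most $CL^dS_{k+1}\exp(-L/5\ell^2)$.

To bound survival in time, let $U$ be the set of sites within $\ell^2$ of the above points, so that $|U|\le C\ell^{2d+1}$. In a time window of length $\ell S_k$, consider two events:

- During the first unit of time, every site of $U$ has a reset and no link. This has probability at least $\exp(-C\ell^{2d+2})$.
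- No path starting at the beginning of the window, within radius $2L$ and outside $U$, travels $\ell/4$ blocks. By (8), this has probability at least $1/2$.

Both events are favoured by adding resets and removing links, so they are positively correlated by the Harris inequality. Together they prevent any path from crossing the window within radius $2L$. There are at least $\exp(\ell^{2d+3}/2)$ independent windows.

The $(k+1)$-block thus fails with probability at most $e^{-\ell}$. This completes the induction, and bounds the averaged failure probability by $Ce^{-c\ell}$. Taking the largest $k$ with $2L_{k+1}<R$ proves the lemma. ∎

Applied to two disjoint cubes in zero field, Lemma 1 gives
$$\mathbb E\langle\sigma_0\sigma_i\rangle^2\le C\exp(-|i|^c)\qquad\text{at all times.} \tag{9}$$
The dynamical correlation length is therefore bounded.

From now on we work in a cube $\Lambda$ whose radius $R$ is a large fixed power of $\lambda$. The resulting error is smaller than any power of $t$. The next lemma uses block dynamics, as did Cesi *et al* (1997) for couplings with lighter tails.

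**Lemma 2.** *There is a set of "regular" couplings, of probability at least $1-t^{-2x-1}$, on which all barriers are $O(\lambda)$ and the following holds. For each $\alpha>0$ there is $\epsilon>0$ such that, for large $t$, any system obtained by deleting bonds, and whose remaining barriers are at most $\epsilon\lambda$, has gap at least $t^{-\alpha}$. This holds for all $T\ge T_-$ and all site-dependent fields.*

*Proof.* Let $\omega=\lceil\ln^2\lambda\rceil$. Call a bond *sensitive* if the $P_J$-probability that one of its ends is connected to distance $\omega$ exceeds $R^{-2d}$. This depends on the couplings within distance $\omega+1$, and has probability at most $2R^{2d}(2dq)^\omega\le R^{-2d}$. The couplings are regular if

(a) the barriers of the sensitive bonds sum to at most $\lambda\omega^{d+1}$;

(b) in every box of side at most $\omega^{d+2}$, the barriers sum to at most $K\lambda$.

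If there are more than $C\omega^d\lambda$ sensitive bonds, then $\lambda$ of them depend on disjoint sets of couplings. This has probability at most $(CR^{-d})^\lambda$. Also, $N$ given barriers sum to more than $v$ with probability at most $C^Ne^{-v/2\Theta}$. A union bound over sets of $C\omega^d\lambda$ bonds gives (a), because $\ln R=o(\omega)$. The same estimate gives (b) for large $K$.

Write a box as $B=B_1\cup B_2$, and let $\pi$ be the probability that no open path in $B$ joins $B\setminus B_1$ to $B\setminus B_2$. By (P), the maximal correlation between these two sets of spins is at most $1-\pi$. So $\pi\operatorname{Var}f$ is at most the sum of the mean conditional variances of $f$ in $B_1$ and in $B_2$. With gaps minimized over fields, this gives
$$\operatorname{gap}(B)\ge\tfrac{\pi}{2}\min_l\operatorname{gap}(B_l).$$

We cut the longest side, of length $L$, in its middle third.

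If $L\le\omega^{d+2}$, take $B_1,B_2$ disjoint. By (b), some plane of bonds has total barrier at most $C\lambda/L$, so $\ln(1/\pi)\le C\lambda/L$.

If $L>\omega^{d+2}$, use (a) to choose a plane whose sensitive bonds total at most $C\lambda\omega^{d+1}/L$. Let each $B_l$ extend $2\omega$ beyond it. There is no crossing if these bonds are closed and no other bond of the plane is connected to distance $\omega$. The Harris inequality gives $\ln(1/\pi)\le\ln2+C\lambda\omega^{d+1}/L$.

Iterate until all sides are at most a constant $L_*$. Each cut reduces a side by a factor $3/4$ or better. In a final box, comparison with independent spins gives a gap of at least $\exp(-CL_*^d\epsilon\lambda)$. Altogether,
$$-\ln\operatorname{gap}\le C\big(\ln R+\lambda/\omega+\lambda/L_*+L_*^d\epsilon\lambda\big).$$
Choose $L_*$ large, then $\epsilon$ small. ∎

Put $b_*=T_*\lambda$. We say that $\Lambda$ is a *$\delta$-pair* if two disjoint bonds have barriers within $\delta b_*$ of $b_*$, and all other barriers are at most $\delta b_*$.

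**Lemma 3.** *For every small $\delta>0$ there is $\alpha>0$ such that, outside an event of probability $O(t^{-2x-c})$, either $\Lambda$ is a $\delta$-pair, or its zero-field even gap at temperature $T_*e^{y_1/\lambda}$ is at least $t^{-1+\alpha}$.*

*Proof.* Take regular couplings, with $\epsilon$ given by Lemma 2 for this $\alpha$. Rank the bonds by decreasing barrier. Choose an integer $n_0\ge\max(3,3T_*/\epsilon)$, and put $n_j=(4d)^jn_0$ for $j\le j_*=\lceil3/\alpha\rceil$. By a union bound, the $n_{j_*}$ largest barriers sum to at most $(2+\alpha)b_*$, except with probability $t^{-(2+\alpha)x+o(1)}$.

For some $j$, the barriers with ranks in $(n_j,n_{j+1}]$ then sum to at most $\alpha b_*$. Let $G$ be the graph of the first $n_j$ bonds. Fewer than $n_{j+1}-n_j$ other bonds touch $G$, so their barriers also sum to at most $\alpha b_*$. Deleting them changes the Gibbs weights, the rates and the even gap by factors $t^{O(\alpha)}$. In this proof, the constants in $O(\alpha)$ do not depend on the size of $G$.

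The system is now the product of $G$ and a remainder whose barriers are at most $\epsilon\lambda$. The remainder has gap at least $t^{-\alpha}$. So if the even gap of $\Lambda$ is below $t^{-1+\alpha}$, that of $G$ is at most $t^{-1+O(\alpha)}$.

Let $\xi$ be a ground state of $G$. Let $V$ be the smallest number such that every configuration can reach $\xi$ or $-\xi$ without its energy rising by more than $V$. For even $f$, bound $\operatorname{Var}f$ by the Gibbs average of $(f-f(\xi))^2$, and apply Cauchy–Schwarz along these paths. Since $G$ has bounded size, its even gap is at least $c_\alpha e^{-V/T}$. Hence $V\ge(1-O(\alpha))b_*$.

Take a configuration that requires the rise $V$. Let $A$ be the set where it differs from $\xi$, and $A'$ the complement in $G$. Write $b[A]$ for the total barrier of the bonds of $G$ inside $A$.

When spins of $A$ are flipped, the energy changes on the bonds between $A$ and $A'$ are additive over sites, and their total is nonpositive. Flipping in increasing order of these changes keeps all partial sums nonpositive. Therefore $V\le b[A]$. Flipping $A'$ instead gives $V\le b[A']$. Both totals are thus $(1+O(\alpha))b_*$, and the bonds between $A$ and $A'$ total $O(\alpha)b_*$.

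It follows that, for a suitable $r=O(\alpha)b_*$, every ordering of $A$ has an initial segment that cuts internal bonds of total barrier above $b[A]-r$. This implies:

(∗) *No two subsets $A_1,A_2$ of $A$ that share at most one site have $b[A_1]\ge r$ and $b[A_2]\ge r$.*

Otherwise we could list $A_1$ first, ending with the shared site. Every initial segment would then leave $A_1$ or $A_2$ uncut.

By (∗), the bonds of $A$ at any site, apart from the largest, total less than $3r$. If not, the bonds at that site could be split into two groups each totalling at least $r$.

Suppose that all barriers in $A$ are below $r$. The total at each site is then below $4r$. In a random bipartition $A_1,A_2$, each $b[A_l]$ has mean $b[A]/4$ and variance at most $8r\,b[A]$. For small $\alpha$, Chebyshev's inequality gives a bipartition that violates (∗).

So the largest bond $e$ of $A$ has $b_e\ge r$. By (∗), the bonds of $A$ disjoint from $e$ total less than $r$, and those adjacent to it total less than $6r$. Thus $b_e\ge b[A]-7r$. The same holds in $A'$. We have found two disjoint bonds with barriers $(1+O(\alpha))b_*$, and the third largest barrier is then $O(\alpha)b_*$. It remains to take $\alpha$ small compared with $\delta$. ∎

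Regular couplings with the large even gap keep no trace of the stops. Let $\nu,\nu'$ be the laws in the two experiments on leaving $T_*e^{y_1/\lambda}$. Both are invariant under spin reversal, and from then on they follow the same procedure. With $\mu$ the current Gibbs law and $\tau$ the time, put $\mathcal N=\sum(\nu-\nu')^2/\mu$. Differentiation gives, as in Holley and Stroock (1988),
$$\frac{d\mathcal N}{d\tau}\le\Big(-2\operatorname{gap}_{\rm even}+\Big|\frac{d(1/T)}{d\tau}\Big|\operatorname{osc}\mathcal H\Big)\mathcal N .$$
Both $\operatorname{osc}\mathcal H$ and the initial value of $\ln\mathcal N$ are at most powers of $\lambda$. During a time $t^{1-\alpha/2}$ the even gap changes only by a factor $1+o(1)$. The total variation distance therefore falls below $\exp(-t^{\alpha/3})$. It cannot increase afterwards, even in the field.

Only $\delta$-pairs remain. Put $T^\sharp=T_*e^{\sqrt\delta}$, with $\delta$ so small that $T^\sharp$ lies below $T_+$ and below all the hotter stops of the reference experiment. The *reduced chain* flips $s$ and $s'$ at the rates $e^{-b_e/T}r_1$ and $e^{-b_{e'}/T}r_2$, evaluated at the current temperature and field.

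**Lemma 4.** *Take a regular $\delta$-pair, with $\delta$ small. Start the reduced chain at $T^\sharp$ during cooling, from the actual law of $(s,s')$. At any reheating temperature $T\le T^\sharp$ bounded away from $T_-$, the law of the spins is within $Ct^{-1/4}$, in total variation, of the following law: draw $(s,s')$ from the reduced chain, then the other spins from the conditional Gibbs law.*

*Proof.* For $T\le T^\sharp e^{1/\lambda}$, a spin of a satisfied dimer flips at a rate at most $\rho=t^{-1+2\sqrt\delta}$. In a broken dimer, each spin flips at rate $1-O(\rho)$. A break therefore lasts a time of order one, and reverses the dimer with probability $\frac12+O(\rho)$. At a given time, a dimer is broken with probability $O(\rho)$.

Divide time into slots of length comparable to $t^{1/2}$, with the field applied at a slot boundary. Until the first break in a slot, the other spins evolve with the dimers fixed. For small $\delta$, Lemma 2 gives this dynamics a gap of at least $t^{-1/10}$. At constant temperature it thus equilibrates within a time $t^{1/8}$, up to an error smaller than any power of $t$. Holding the temperature constant over such a time changes the law by at most $t^{-3/4+o(1)}$. So after the first $t^{1/8}$ of the slot, the other spins are within $t^{-1/2}$ of conditional equilibrium, whatever their initial state.

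In conditional equilibrium, the first dimer breaks at the mean rate $2e^{-b_e/T}r_1(1+O(\rho))$, by (3). The same holds for the second dimer. Two breaks occur in a slot with probability $O(\rho^2t)$. The transition probabilities over a slot therefore differ from those of the reduced chain by $O(\rho t^{1/8}+\rho^2t)$. There are $O(\lambda t^{1/2})$ slots, so the total error is $O(t^{-1/4})$ for small $\delta$. The last slot gives the conditional law of the other spins. ∎

A $\delta$-pair has probability at most $t^{-2x(1-\delta)+o(1)}$. For small $\delta$, the error of Lemma 4 thus contributes $O(t^{-2x-c})$ to $\Delta M$. With the same error, we may drop the regularity condition in the reduced problem.

For a time of order $t$ just below $T^\sharp$, all reduced rates equal $t^{-1+\sqrt\delta+O(\delta)}$. In a time equal to the inverse of the largest rate, every transition probability is at least $t^{-O(\delta)}$. The chain therefore forgets its state there, up to $\exp(-t^{c})$. On cooling, this makes its initial law irrelevant. On reheating, it shows that $\Delta M(T)=O(t^{-2x-c})$ for all $T\ge T^\sharp$.

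## 4. Shape of the memory dips

*Proof of Theorem 1.* Put $u_1=te^{-b_e/T_*}$ and $u_2=te^{-b_{e'}/T_*}$. On a $\delta$-pair, these variables have exactly the density
$$p^2t^{-2x}\,x^2(u_1u_2)^{x-1}. \tag{10}$$
We first take the limit at fixed $e,e',u_1,u_2$ and fixed other couplings. Almost surely, the $\delta$-pair condition then holds for all large $t$.

Write $T=T_*e^{y/\lambda}$, and measure time in units of $t$. Then
$$te^{-b_e/T}=u_1\exp\big[(b_e/T_*)(1-e^{-y/\lambda})\big]\longrightarrow u_1e^y. \tag{11}$$
This quantity is at most $u_1e^{y/2}$ for $y\le0$. It is at least $cu_1e^{y/4}$ for $y_1-1\le y\le\lambda\sqrt\delta$.

In zero field, the reduced law has the form $(1+\chi ss')/4$. Detailed balance gives
$$\frac{d\chi}{d\tau}=-\Gamma(\chi-m),\qquad\Gamma=t\big(a_1e^{-b_e/T}+a_2e^{-b_{e'}/T}\big).$$
During the sweep, $dm/d\tau=-\dot m/\lambda$. At the end of the cooling, therefore,
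$$\chi=m(T_-)+\frac1\lambda\int dy\;\dot m\,e^{-I(y)}+O(e^{-t^c}), \tag{12}$$
where $I(y)$ is the integral of $\Gamma$ over the cooling that remains after passing $y$.

For $y<y_1$, $I(y)$ is the same in both experiments. For $y>y_1$, it tends to $ge^y$ in the reference experiment, and to $ge^y+g\sum_{y_k<y}w_ke^{y_k}$ in the other. Stops at fixed temperatures below $T_*$ contribute $o(1)$, by the upper bound after (11). The difference between the two values of $\chi$ thus satisfies
$$\lambda\,\Delta\chi\longrightarrow-\dot m\,F(g).$$

On reheating, the generator tends to $e^yQ$, and its norm is $O(e^{y/2})$ for $y<0$. The propagator up to $z=e^y$ therefore tends to $e^{zQ}$. The magnetizations of the origin differ by $\Delta\chi\,([e^{zQ}M_0]+o(1))$. This includes the case $z\to0$. If $z\to\infty$, the factor multiplying $\Delta\chi$ tends to zero, because $Q$ is irreducible and total variation distance cannot increase. Together with (10), this gives the integrand of (5).

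It remains to dominate the sum and the integrals.

*Decay with distance.* Let $\Pi_N$ be the $P_J$-probability of an open self-avoiding path of $N$ bonds, other than $e,e'$, starting from a dimer site. Then $\Pi_N\le1$ and $\mathbb E\,\Pi_N\le4\cdot2^{-N}$. By (P),
$$\operatorname{osc}M_0\le Y:=2\,\Pi_{\operatorname{dist}(0,e\cup e')}.$$
The magnetization difference is at most $Y|\Delta\chi|$ at all later times.

Next, with $\sigma_f$ the product of the two spins of a bond $f$,
$$\dot m=-T^{-1}\sum_{f\ne e,e'}J_f\operatorname{Cov}(ss',\sigma_f).$$
By (P), each covariance is at most $2\Pi_{\operatorname{dist}(f,e\cup e')}$ in modulus. In zero field, FK clusters can also be reversed independently. Contributions to $\langle ss'\rangle$ or $\langle ss'\sigma_f\rangle$ therefore require that the dimers be joined to each other, or that each be joined to $f$. So the covariance is also at most $2\Pi_N$, with $N=\lfloor(\operatorname{dist}(e,e')-1)/2\rfloor$.

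Summing the smaller of these two bounds gives $|\dot m|\le X$, uniformly in temperature and volume, with
$$\|X\|_8\le Ce^{-c\operatorname{dist}(e,e')},\qquad\|Y\|_8\le Ce^{-c\operatorname{dist}(0,e\cup e')}. \tag{13}$$
These bounds and (P) also show that $r_l$, $M_0$ and $\dot m$ converge as $R\to\infty$, uniformly in $T$.

*Lower bound on the rates.* Remove $e$ and fix $s'=+$. Let $Z_1,Z_2$ be the partition functions for the two states of $(\sigma_i,\sigma_j)$ that satisfy $e$, and $Z_3,Z_4$ those for the other two states. From (3),
$$a_1=\tfrac12(Z_3+Z_4)\big(Z_1^{-1}+Z_2^{-1}\big)\ge2\sqrt{Z_3Z_4/Z_1Z_2}.$$
Deleting a set of bonds that separates $i$ from $j$ makes the last ratio equal to one. If this set has total barrier $v$, each $Z_l$ changes by a factor of at most $e^{v/2T}$. Hence $a_1\ge2e^{-v/T}$.

There are three disjoint separating sets: the bonds at $i$, the bonds at $j$, and the bonds leading outwards from the neighbours of $i$ other than $j$. Let $W_1$ be their total barrier, omitting $e'$, whose spins are fixed. Then $a_1\ge2e^{-W_1/3T}$, and similarly for $a_2$.

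For large $t$, this bound and (11) give $I(y)\ge c\hat g\,e^{y/4}$ for $y>y_1$, where
$$\hat g=u_1e^{-0.35W_1/T_*}+u_2e^{-0.35W_2/T_*}.$$
Apart from the negligible last term of (12), we obtain $\lambda|\Delta\chi|\le CX\,E_1(c\hat g)$. Integrating the resulting bound against $(u_1u_2)^{x-1}$ gives
$$C\,XY\exp\big[0.35(W_1+W_2)/\Theta\big]. \tag{14}$$

The sum $W_1+W_2$ involves a bounded number of bonds, each at most twice. The exponential in (14) therefore has a bounded moment of order $7/5$, since $2\times0.35\times7/5<1$. As $5/7+1/8+1/8<1$, Hölder's inequality and (13) show that (14) is uniformly integrable, and that its mean is summable over $\{e,e'\}$.

Dominated convergence now proves (4) along every sequence on which $T$ and $z\in[0,\infty]$ converge. This is the stated uniformity. The same domination gives $D\to0$ as $z\to\infty$. ∎

*Proof of Theorem 2.* The bounds (13) and (14) are uniform as $p\to0$. In this limit, any finite region is free of exponential bonds with probability tending to one. By (P) and uniform integrability, $D$ converges to the value $D_0$ of (5) with all other couplings equal to $\pm\kappa$.

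For these couplings, the high-temperature expansion makes $r_l$, $M_0$ and $\dot m$ analytic and uniformly bounded near $\kappa=h=0$. The factor $\dot m$ vanishes at least to order $\operatorname{dist}(e,e')$ in $\kappa$, and $[e^{zQ}M_0]$ at least to order $\operatorname{dist}(0,e\cup e')$. For complex parameters,
$$\|e^{zQ}\|\le\exp[CZ(|\kappa|+|h|)(u_1+u_2)],$$
which is compensated by the exponential decay of $F(g)$. So $D_0$ is analytic near the origin, uniformly for $z\le Z$. It is even in $\kappa$ and odd in $h$ by symmetry, and it vanishes at $\kappa=0$. Only the leading coefficients remain to be found.

*The dip.* At $\kappa=0$, both $\dot m$ and $[e^{zQ}M_0]$ vanish, and $g=v_1+v_2$ with $v_l=2u_l$. At first order, $\dot m$ involves only bonds that join the two dimers directly. After averaging over signs, the order $\kappa^2$ is a sum over such bonds, taken one at a time. There are $N_3$ arrangements dimer–bond–dimer per site. By translation invariance, we may replace $M_0$ by the total magnetization of one arrangement.

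Take $s,s'$ at the ends of the joining bond, and let $\eta,\eta'$ be the signs of the dimer couplings. The total magnetization is $(1+\eta)s+(1+\eta')s'$. With $K=J/T_*$ for the joining bond and $H=h/T_*$, we have $\dot m=-K$ to first order, and
$$s\,r_1=\tfrac s2\big(e^{-2s(Ks'+H)}+e^{-2\eta sH}\big)=s-Ks'-(1+\eta)H+2KH\,ss'+O(K^2+H^2).$$
Let $\psi(z)=[e^{zQ}s]$. We have $Qs=-v_1sr_1$ and, at zeroth order, $[e^{zQ}ss']=e^{-(v_1+v_2)z}$. At order $KH$, therefore,
$$\psi'=-v_1\psi-2KHv_1e^{-(v_1+v_2)z},\qquad\psi(0)=0,$$
whose solution is
$$\psi=-2KH\,\frac{v_1}{v_2}\,e^{-zv_1}(1-e^{-zv_2}).$$
The factor $1+\eta$ averages to one, and the second dimer contributes equally after integration. Substitution in (5) gives (6).

*The step.* At $z=0$ we need $[M_0]$, which does not depend on the bonds joining the dimers. It first appears at second order, when the origin is adjacent to both dimers through couplings $J$ and $J'$. Expanding $\tanh[(h+Js+J's')/T]$ gives
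$$[M_0]=-2hJJ'/T^3.$$
The matching term of $\dot m$ is $-2JJ'/T_*^2$. All other products of order $\kappa^4$ are odd in some coupling and average to zero. There are $N_4$ such self-avoiding five-site chains per site, which gives (7).

*Several dips.* Put $z_k=e^{y_k}$. Telescoping the bracket in (2) gives
$$F(g)=\sum_kF_{w_k}(z_kg)\exp\Big(-g\sum_{j<k}w_jz_j\Big).$$
Let $\Phi_w$ be the function $\Phi$ for one stop at $T_*$. The $k$-th term contributes at most $z_k^{-2x}\Phi_{w_k}(z/z_k)$ to $\Phi(z)$. By dominated convergence, it is asymptotic to this bound when the spacings grow at fixed $z/z_k$.

For $x<1$,
$$\Phi_w(\zeta)\le C\min(\zeta,\zeta^{-1-x}).$$
The first bound follows from $1-e^{-\zeta v_2}\le\zeta v_2$. For the second, use $F_w(v_1+v_2)\le w[v_1E_1(v_1)+v_2E_1(v_2)]$. At large $\zeta$, the two terms give $O(\zeta^{-1-2x}\ln\zeta)$ and $O(\zeta^{-1-x})$.

Now take $z=z_k\zeta$ with $\zeta$ fixed. Relative to $z_k^{-2x}$, a colder stop $j$ contributes $O((z_j/z_k)^{1-x})$, and a hotter one contributes $O((z_k/z_j)^{1+2x})$. As the spacings grow,
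$$z_k^{2x}\,\Phi(z_k\zeta)\longrightarrow\Phi_{w_k}(\zeta).$$

The limit is positive and vanishes at $0$ and at $\infty$. We can therefore choose disjoint intervals around the $z_k$ at whose ends $\Phi<\frac12\Phi(z_k)$. Take $Z$ beyond all of them. By (6) and (4), these finitely many strict inequalities pass to $-\Delta M$ for small $\kappa,h$, then small $p$, then large $t$. Each interval contains a dip. ∎

## 5. Rare bonds and real glasses

One strong bond relaxes slowly, but in zero field its two orientations stay equally likely, so it records nothing. Two strong bonds also have a relative orientation, whose equilibrium bias varies with temperature. This bias freezes during cooling, as for the two-level systems of Huse and Fisher (1986), and a stop lets it approach equilibrium. The need for two bonds explains the exponent $2T_*/\Theta$ in (4).

The reweighting is the one proposed by Bouchaud *et al* (2002), and the exponential barrier distribution recalls the trap model (Bouchaud, 1992). That rare clusters govern slow paramagnetic relaxation goes back to Randeria *et al* (1985). Here the slow units, their rates and their dominance of the memory signal are all deduced from the lattice dynamics.

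By (9), no growing length accompanies these memories, and there is no long-range order for temperature chaos to reshuffle. Independent ZFC dips thus require neither a hierarchy of lengths nor a spin-glass phase. Such dips are absent for noninteracting moments (Sasaki *et al*, 2005), and are often taken as evidence of that phase. In the present model they occur in an interacting paramagnet.

The result has limits. The signal decays as a power of $t$, and the proof uses the exponential tail; Gaussian couplings and the ordered phase are not covered. Formula (5) holds under (1) alone, but we have determined its sign only for small $\kappa$, $h$ and $p$. Rejuvenation is meant in the sense of Dupuis *et al* (2002), as independence from earlier aging. We do not claim the equivalence to a direct quench studied by Baity-Jesi *et al* (2023).

Within these limits, selective and cumulative aging are two parts of one computed function. For other glasses, it suggests a test of whether local activated units suffice to explain a memory. When the stops and the sweep are slowed in the proportions of Section 2, the normalized dips should collapse as functions of $(T/T_*)^{\ln t}$.
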